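\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sy}{\mathcal{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title{A short proof of the Betti number vanishing theorem\\ for nearly $G_2$ and nearly K\"ahler $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliashenko showed that the second or third Betti number of a compact nearly $G_2$ or nearly K\"ahler $6$-manifold vanishes under explicit bounds on the Weyl or the sectional curvature. We prove all cases of this result, with the same constants and with equality allowed, by one argument for both geometries. The Weyl part of the Weitzenb\"ock operator is a quadratic expression in the structure algebra and is zero on vectors. It follows that the hypotheses make the curvature term nonnegative on all forms of the given degree. Parallel forms are then excluded because $\so(n)$ is simple. The proof needs no information on the type of harmonic forms, no spinors, no classification of holonomy groups and no contraction identities for the structure forms.
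\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Nearly $G_2$ and nearly K\"ahler $6$-manifolds are Einstein, so the Weyl tensor is the only part of their curvature which can obstruct the Bochner technique. Iliashenko~\cite{Il} found bounds on this tensor which force $b_2$ or $b_3$ to vanish, and derived from them conditions on the sectional curvature. The Weyl bounds are imposed only on certain subspaces of $2$-tensors. Our aim is to explain, by a short pointwise argument, why these subspaces suffice.

\subsection{Organization of the paper and main results}
The following two statements make up the vanishing theorem of~\cite{Il}. The notation is fixed in Section~\ref{notation}.

\begin{thm}[Iliashenko]\label{mainW}
Let $M$ be a compact nearly $G_2$ or nearly K\"ahler $6$-manifold. Any one of the bounds below, holding on all of $M$, implies the conclusion at the top of its column.
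\begin{center}\upshape
\begin{tabular}{|l||l|l|}
\hline
 & $b_2=0$ & $b_3=0$\\
\hline\hline
Nearly $G_2$ & $\hat W\geq-\frac58\tau_0^2$ on $\Lambda^2_{14}$ & $\mathring W\geq-\frac38\tau_0^2$ on $\Sy_0$\\
 & & $\hat W\geq-\frac14\tau_0^2$ on $\Lambda^2_{14}$\\
\hline
Nearly K\"ahler & $\hat W\geq-8$ on $\Lambda^2_8$ & $\mathring W\geq-\frac92$ on $\Sy_-$\\
 & $\mathring W\geq-4$ on $\Sy_{+0}$ & $\hat W\geq-3$ on $\Lambda^2_8$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[Iliashenko]\label{mainK}
Let $M$ be as above, with sectional curvature $\delta\leq\bar R\leq\Delta$. Then the same holds for the following table.
\begin{center}\upshape
\begin{tabular}{|l||l|l|}
\hline
 & $b_2=0$ & $b_3=0$\\
\hline\hline
Nearly $G_2$ & $-(\Delta+\delta)-\frac73(\Delta-\delta)\geq-\frac34\tau_0^2$ & $\Delta\leq\frac{11}{80}\tau_0^2$\\
 & & $\delta\geq\frac1{112}\tau_0^2$\\
\hline
Nearly K\"ahler & $-(\Delta+\delta)-\frac73(\Delta-\delta)\geq-10$ & $\Delta\leq\frac{17}8$\\
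 & $(\Delta+\delta)-3(\Delta-\delta)\geq-6$ & $\delta\geq\frac14$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The proof of Theorem~\ref{mainW} in~\cite{Il}, the only one we know in the literature, combines the Weitzenb\"ock formula with three substantial ingredients. We remove each of them.
\begin{enumerate}
\item \emph{The type of harmonic forms.} Harmonic $2$- and $3$-forms lie in $\Lambda^2_{14}$ and $\Lambda^3_{27}$~\cite{DS}, or in $\Lambda^2_8$ and $\Lambda^3_{12}$~\cite{Fo,Ve}. The shortest route to this that we know is the spinorial one of Semmelmann--Wang--Wang~\cite{SWW}, based on a theorem of Hijazi~\cite{Hi}. Here the step is omitted altogether, since the Weyl term is zero on all the other summands.
\item \emph{The holonomy group.} To exclude parallel forms, \cite{Il} deduces from a Killing spinor and Berger's classification that the holonomy is $\operatorname{SO}(n)$. We use instead that the orthogonal complement of a proper subalgebra generates $\so(n)$ (Proposition~\ref{bochner}).
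\item \emph{The transfer to symmetric tensors.} In~\cite{Il} the Weyl term is converted into $2\mathring W$ by three separate calculations with contraction identities. We read off its eigenvalues from abstract isomorphisms of representations, which never have to be written down (Corollary~\ref{spectrum}).
\end{enumerate}

The principle behind the third point is not new. Writing the Weitzenb\"ock curvature term in terms of the holonomy algebra goes back to Chern~\cite{Ch} and Poor~\cite{Po}. It is used systematically by Semmelmann--Weingart~\cite{SW}, who also use its vanishing on the tangent representation for holonomy $G_2$. Alexandrov--Semmelmann~\cite{AS} apply the principle to the canonical connection of a nearly $G_2$ manifold. We apply it to the Weyl tensor alone and keep the Levi-Civita connection, so no comparison of Laplacians arises.

Section~\ref{estimates} contains the estimates which reduce Theorem~\ref{mainK} to Theorem~\ref{mainW}. They are known, and we give brief proofs of just the inequalities needed. The proof of Theorem~\ref{mainW} is independent of them: Section~\ref{general} treats general Einstein manifolds and Section~\ref{special} specializes to the two geometries. Section~\ref{example} gives an example.

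\subsection{Notation}\label{notation}
The manifold $(M^n,g)$ is compact and connected. We write $T$ for a tangent space, identified with its dual, and $e_1,\dots,e_n$ for an orthonormal basis. The $p$-forms, symmetric $2$-tensors and traceless symmetric $2$-tensors on $T$ are denoted by $\Lambda^p$, $\Sy$ and $\Sy_0$.

We identify $\Lambda^2$ with $\so(n)$ by $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. The elements $E_{ij}=e_i\wedge e_j$, $i<j$, form an orthonormal basis. The algebra $\so(n)$ acts on tensors by derivations, and on forms this action is
\begin{equation}\label{action}
(X\wedge Y)\cdot\beta=X\wedge(Y\hook\beta)-Y\wedge(X\hook\beta).
\end{equation}

Curvature conventions are those of~\cite{Il}: $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle$, so that the sectional curvature is $\bar R(e_1\wedge e_2)=R_{1221}$. The Weyl tensor $W$ defines self-adjoint operators on $\Lambda^2$ and $\Sy$ by
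\[
(\hat W\beta)_{ab}=W_{abkl}\beta_{kl},\qquad(\mathring Wh)_{ab}=W_{kalb}h_{kl},
\]
with summation over repeated indices. If $\Ric=(n-1)g$, then
\begin{equation}\label{split}
R(X,Y)=X\wedge Y+W(X,Y),\qquad W(X,Y)=-\tfrac12\hat W(X\wedge Y).
\end{equation}

A \emph{nearly $G_2$ manifold} is a $7$-manifold with a $G_2$-structure $\varphi$ such that $d\varphi=\tau_0\psi$, where $\psi=\star\varphi$ and $\tau_0\neq0$ is constant. A \emph{nearly K\"ahler $6$-manifold} carries an $\SU(3)$-structure $(g,J,\omega,\psi^+)$ with
\begin{equation}\label{nk}
\nabla_X\omega=-X\hook\psi^+,\qquad\nabla_X\psi^+=X\wedge\omega.
\end{equation}
In the latter case $\Sy=\RR g\oplus\Sy_{+0}\oplus\Sy_-$, where $\Sy_{+0}$ consists of the traceless tensors commuting with $J$, and $\Sy_-$ of the tensors anticommuting with $J$.

We denote the Lie algebra of the structure group by $\g\subset\Lambda^2$. Thus $\g=\Lambda^2_{14}\cong\g_2$ if $n=7$, and $\g=\Lambda^2_8\cong\mathfrak{su}(3)$ if $n=6$. Recall that $\SU(3)\subset G_2$ is the stabilizer of a unit vector, and that its diagonal matrices form a maximal torus of both groups.

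\section{Curvature estimates}\label{estimates}
In this section we work at one point, where $\Ric=(n-1)g$ and $\delta\leq\bar R\leq\Delta$. For $i\neq j$ put $w_{ij}=W(e_i,e_j,e_j,e_i)$. By~\eqref{split}, and since $W$ is traceless,
\begin{equation}\label{w}
\delta-1\leq w_{ij}\leq\Delta-1,\qquad\sum_{j\neq i}w_{ij}=0\quad\text{for each }i.
\end{equation}

\subsection{Estimates for $\hat W$}

\begin{lemma}[Berger~\cite{Be}]\label{berger}
For orthonormal $e_1,\dots,e_4$ we have $W_{1234}=R_{1234}\leq\frac23(\Delta-\delta)$.
\end{lemma}
\begin{proof}
The equality follows from~\eqref{split}. Expanding by multilinearity gives
\[
\sum_{s,t=\pm1}st\,\bar R\big((e_1+se_3)\wedge(e_2+te_4)\big)=2(R_{1423}-R_{1234}),
\]
so $|R_{1423}-R_{1234}|\leq\Delta-\delta$. Permuting $e_2,e_3,e_4$ cyclically, we see that $R_{1234}$, $R_{1342}$, $R_{1423}$ differ pairwise by at most $\Delta-\delta$. Their sum is zero, so $3R_{1234}\leq2(\Delta-\delta)$.
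\end{proof}

The next two bounds are from~\cite{Il}, as is the idea of applying the largest-coefficient argument of Bourguignon--Karcher~\cite{BK} in a maximal torus of $\g$. Here both come from one eigenvalue equation.

\begin{prop}\label{hat}
Let $n=6$ or $7$, and suppose that $\hat W$ takes values in $\g$. Then, on $\g$,
\[
\hat W\geq2-(\Delta+\delta)-\tfrac73(\Delta-\delta).
\]
If $n=6$, then also $\hat W\geq-2+(\Delta+\delta)-3(\Delta-\delta)$ on $\g$.
\end{prop}
\begin{proof}
Let $\hat W\xi=\lambda\xi$ with $0\neq\xi\in\g$. By the maximal torus theorem, $\xi=a_1E_{12}+a_2E_{34}+a_3E_{56}$ with $a_1+a_2+a_3=0$ in some orthonormal basis, where $e_{2i}=Je_{2i-1}$ if $n=6$. Order the three planes so that $|a_1|$ is largest, and divide by $a_1$. Then $\xi=E_{12}-sE_{34}-tE_{56}$ with $s,t\geq0$ and $s+t=1$, so
\[
\lambda=(\hat W\xi)_{12}=-2w_{12}-2sW_{1234}-2tW_{1256}\geq2(1-\Delta)-2\max(W_{1234},W_{1256}).
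\]
Lemma~\ref{berger} gives the first bound. If $n=6$, then $W$ is $J$-invariant in its last two arguments, and the Bianchi identity gives
\[
W_{1234}=-W_{1342}-W_{1423}=-w_{13}-w_{14}\leq2(1-\delta).
\]
The same inequality holds for $W_{1256}$, and the second bound follows.
\end{proof}

\subsection{Estimates for $\mathring W$}
The following bounds are familiar from the stability theory of Einstein metrics, where they are attributed to Fujitani; see~\cite[Chapter 12]{Bes}, and also~\cite{BK,Il}.

\begin{prop}\label{ring}
On $\Sy_0$ we have $\mathring W\geq n(\delta-1)$ and $\mathring W\geq(n-2)(1-\Delta)$.
\end{prop}
\begin{proof}
Diagonalize $h\in\Sy_0$, with eigenvalues $h_i$. By~\eqref{w}, $\sum_{i<j}w_{ij}(h_i^2+h_j^2)=0$. Therefore
\[
\langle\mathring Wh,h\rangle=-2\sum_{i<j}w_{ij}h_ih_j=\sum_{i<j}w_{ij}(h_i-h_j)^2=-\sum_{i<j}w_{ij}(h_i+h_j)^2.
\]
As $h$ is traceless, $\sum_{i<j}(h_i-h_j)^2=n|h|^2$ and $\sum_{i<j}(h_i+h_j)^2=(n-2)|h|^2$. Now apply the inequalities in~\eqref{w}.
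\end{proof}

\section{General Weitzenb\"ock formulas}\label{general}
Assume that $\Ric=(n-1)g$. The classical Weitzenb\"ock formula for a $p$-form (see~\cite[Theorem 9.4.1]{Pe}) reads
\[
(dd^*+d^*d)\beta=\nabla^*\nabla\beta-\sum_{i<j}E_{ij}\cdot R(e_i,e_j)\cdot\beta.
\]
On a basis $p$-form, $-E_{ij}^2$ acts as $1$ if exactly one of the indices $i,j$ occurs in it, and as $0$ otherwise. Hence
\begin{equation}\label{casimir}
-\sum_{i<j}E_{ij}\cdot E_{ij}\cdot\beta=p(n-p)\beta.
\end{equation}
Together with~\eqref{split}, this gives
\begin{equation}\label{weitz}
(dd^*+d^*d)\beta=\nabla^*\nabla\beta+p(n-p)\beta+Q\beta,
\end{equation}
where $Q$ is defined on tensors $t$ of every kind by
\begin{equation}\label{defQ}
Qt=-\sum_{i<j}E_{ij}\cdot W(e_i,e_j)\cdot t=\frac12\sum_{i<j}E_{ij}\cdot(\hat WE_{ij})\cdot t.
\end{equation}
The last sum does not depend on the orthonormal basis of $\Lambda^2$. In an orthonormal eigenbasis $\xi_a$ of $\hat W$, with eigenvalues $\lambda_a$, it becomes
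\begin{equation}\label{squares}
Qt=\frac12\sum_a\lambda_a\,\xi_a\cdot\xi_a\cdot t.
\end{equation}
In particular $Q$ is self-adjoint.

\begin{lemma}\label{values}
The operator $Q$ is zero on $\RR$ and on $T$. It equals $2\mathring W$ on $\Sy$ and $\hat W$ on $\Lambda^2$. If $\hat W\geq\mu$ on $\Lambda^2$, then $Q\geq3\mu$ on $\Lambda^3$.
\end{lemma}
\begin{proof}
Derivations kill scalars, and $Qe_k=-W_{ijkj}e_i=0$ since $W$ is traceless. So, on any tensor, only those terms of~\eqref{defQ} remain in which the two derivations act on different slots. On a $2$-tensor there are two such terms:
\[
(Qt)_{ab}=-(W_{aklb}+W_{blka})t_{kl}=2W_{kalb}t_{kl}.
\]
For symmetric $t$ this is $(2\mathring Wt)_{ab}$. For skew $t$ it is $(W_{kalb}-W_{lakb})t_{kl}=W_{abkl}t_{kl}$, by the Bianchi identity. For a $3$-form $\beta$, the three pairs of slots contribute equally to $\langle Q\beta,\beta\rangle$, so
\[
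(Q\beta)_{abc}\beta_{abc}=3W_{abkl}\beta_{klc}\beta_{abc}\geq3\mu\,\beta_{abc}\beta_{abc}.\qedhere
\]
\end{proof}

\begin{prop}\label{bochner}
Let $n\geq5$ and $0<p<n$. Suppose that at some point $x$ the operator $\hat W$ takes values in a proper subalgebra $\mathfrak h\subset\so(n)$. If $Q\geq-p(n-p)$ on $\Lambda^p$ everywhere, then $b_p=0$.
\end{prop}
\begin{proof}
Let $\beta$ be a harmonic $p$-form. Pairing~\eqref{weitz} with $\beta$ and integrating gives $\nabla\beta=0$. Hence the curvature annihilates $\beta$, that is, $(\xi-\frac12\hat W\xi)\cdot\beta=0$ for all $\xi\in\Lambda^2$. At $x$ the self-adjoint operator $\hat W$ is zero on $\mathfrak h^\perp$. So $\beta_x$ is annihilated by $\mathfrak h^\perp$, and thus by the Lie algebra $\mathfrak k$ which $\mathfrak h^\perp$ generates.

Since $[\mathfrak h,\mathfrak h^\perp]\subset\mathfrak h^\perp$, both $\mathfrak h$ and $\mathfrak h^\perp$ normalize $\mathfrak k$. So $\mathfrak k$ is a nonzero ideal of the simple algebra $\so(n)$, and hence equals $\so(n)$. Now~\eqref{casimir} gives $\beta_x=0$. As $\beta$ is parallel, $\beta=0$.
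\end{proof}

\section{Nearly $G_2$ and nearly K\"ahler $6$-manifolds}\label{special}

\subsection{Preliminaries}
The nearly $G_2$ condition is equivalent to $\nabla_X\varphi=\frac{\tau_0}4X\hook\psi$ and to $\nabla_X\psi=-\frac{\tau_0}4X\wedge\varphi$, and it implies $\Ric=\frac38\tau_0^2g$; see~\cite[Sections 2 and 3]{AS}. The hypotheses of both theorems are invariant under rescaling $\varphi$, so we assume $\tau_0^2=16$. A nearly K\"ahler $6$-manifold is Einstein~\cite{Gr}, with $\Ric=5g$ in the normalization~\eqref{nk}.

Put $(\alpha,\gamma)=(\varphi,\frac{\tau_0}4\psi)$ if $n=7$, and $(\alpha,\gamma)=(\omega,-\psi^+)$ if $n=6$. In both cases $\g$ is the annihilator of the pair $(\alpha,\gamma)$ in $\so(n)$, and
\begin{equation}\label{structure}
\Ric=(n-1)g,\qquad\nabla_X\alpha=X\hook\gamma,\qquad\nabla_X\gamma=-X\wedge\alpha.
\end{equation}
We need the standard decompositions of forms only up to isomorphism, and in this form they are quickly verified.

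\begin{lemma}\label{modules}
There are isomorphisms of $\g$-modules
\begin{align*}
n=6:&\qquad\Lambda^2\cong\RR\oplus T\oplus\Sy_{+0},\qquad\Lambda^3\cong\RR^2\oplus T\oplus\Sy_-,\\
n=7:&\qquad\Lambda^3\cong\RR\oplus T\oplus\Sy_0.
\end{align*}
\end{lemma}
\begin{proof}
A real representation of a compact connected group is determined by its character on a maximal torus. So we may complexify, and for $n=7$ we may restrict to $\SU(3)$.

For $n=6$, write $T\otimes\CC=V\oplus\bar V$, where $\Lambda^3V\cong\CC$ and $\Lambda^2V\cong\bar V$. The complexifications of $\RR g\oplus\Sy_{+0}$ and $\Sy_-$ are $V\otimes\bar V$ and $S^2V\oplus S^2\bar V$. The first line now follows from
\begin{align*}
\Lambda^2(V\oplus\bar V)&\cong\bar V\oplus(V\otimes\bar V)\oplus V,\\
\Lambda^3(V\oplus\bar V)&\cong\CC\oplus(\bar V\otimes\bar V)\oplus(V\otimes V)\oplus\CC,
\end{align*}
and $V\otimes V\cong S^2V\oplus\bar V$. For $n=7$, write $T=\RR\oplus U$ with $U=\RR^6$. Adding the two isomorphisms just proved, we get
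\[
\Lambda^3T\cong\Lambda^2U\oplus\Lambda^3U\cong(\RR\oplus U)\oplus(\RR\oplus U\oplus S^2U)\cong T\oplus S^2T.\qedhere
\]
\end{proof}

\subsection{Curvature identities}
The next fact is well known, and follows directly from~\eqref{structure}.

\begin{lemma}\label{image}
The operator $\hat W$ takes values in $\g$. Consequently it is zero on $\g^\perp$.
\end{lemma}
\begin{proof}
Differentiating~\eqref{structure} gives
\[
\nabla^2_{X,Y}\alpha=X\wedge(Y\hook\alpha)-\langle X,Y\rangle\alpha,\qquad\nabla^2_{X,Y}\gamma=-Y\wedge(X\hook\gamma).
\]
Skew-symmetrizing in $X,Y$ and comparing with~\eqref{action}, we find that $R(X,Y)$ acts on both $\alpha$ and $\gamma$ as $X\wedge Y$ does. By~\eqref{split}, $W(X,Y)$ annihilates both forms, so it lies in $\g$. The second claim follows by self-adjointness.
\end{proof}

\begin{cor}\label{spectrum}
The operator $\mathring W$ preserves every $\g$-submodule of $\Sy$. The nonzero eigenvalues of $Q$ on $\Lambda^p$ are those of $2\mathring W$ on
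\[
\Sy_{+0}\ \text{ if }(n,p)=(6,2),\qquad\Sy_-\ \text{ if }(n,p)=(6,3),\qquad\Sy_0\ \text{ if }(n,p)=(7,3).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{image}, every $\xi_a$ with $\lambda_a\neq0$ in~\eqref{squares} lies in $\g$. Hence $Q$ preserves $\g$-submodules and commutes with $\g$-equivariant maps, in particular with the isomorphisms of Lemma~\ref{modules}. By Lemma~\ref{values}, it is zero on the summands $\RR$ and $T$, and equals $2\mathring W$ on the remaining summand.
\end{proof}

\subsection{Weitzenb\"ock formulas}
We now prove Theorems~\ref{mainW} and~\ref{mainK}. By Lemma~\ref{image} and Proposition~\ref{bochner}, it is enough to show that each hypothesis for $b_p=0$ implies
\begin{equation}\label{goal}
Q\geq-p(n-p)\quad\text{on }\Lambda^p.
\end{equation}
Note that a negative lower bound for $\hat W$ on $\g$ holds on all of $\Lambda^2$, again by Lemma~\ref{image}.

\subsubsection{$2$-forms}
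The hypotheses of Theorem~\ref{mainW} are $\hat W\geq-2(n-2)$ on $\g$ or, for $n=6$, $2\mathring W\geq-8$ on $\Sy_{+0}$. The first gives~\eqref{goal} by Lemma~\ref{values}, and the second by Corollary~\ref{spectrum}.

Under a hypothesis of Theorem~\ref{mainK}, Proposition~\ref{hat} gives $\hat W\geq2-12=-10$ on $\g$ if $n=7$. If $n=6$, it gives $\hat W\geq2-10=-8$ or $\hat W\geq-2-6=-8$. In each case $\hat W\geq-2(n-2)$, as required.

\subsubsection{$3$-forms}
The hypotheses of Theorem~\ref{mainW} are $\hat W\geq-(n-3)$ on $\g$, or $2\mathring W\geq-3(n-3)$ on $\Sy_0$ (for $n=7$) or on $\Sy_-$ (for $n=6$). Again the first gives~\eqref{goal} by Lemma~\ref{values}, and the second by Corollary~\ref{spectrum}.

For Theorem~\ref{mainK} we use Proposition~\ref{ring}. If $n=7$, each of $\Delta\leq\frac{11}5$ and $\delta\geq\frac17$ gives $\mathring W\geq-6$ on $\Sy_0$. If $n=6$, each of $\Delta\leq\frac{17}8$ and $\delta\geq\frac14$ gives $\mathring W\geq-\frac92$ on $\Sy_0\supset\Sy_-$. This completes the proof of both theorems.\qed

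\begin{rmk}
Since~\eqref{goal} was checked one point at a time, $\delta$ and $\Delta$ may be functions, and different hypotheses for the same Betti number may be used at different points. Also, the differential equations for $\alpha$ and $\gamma$ entered only through Lemma~\ref{image}. So the argument applies to every compact manifold of dimension $7$ or $6$ with $\Ric=(n-1)g$ whose operator $\hat W$ takes values, at each point, in some conjugate of $\g_2$ or $\mathfrak{su}(3)$, respectively.
\end{rmk}

\section{Example}\label{example}
Corollary~\ref{spectrum} determines the whole spectrum of the curvature term $p(n-p)+Q$. As an illustration, which plays no role in the proof, take the homogeneous nearly K\"ahler structure on $S^3\times S^3$. According to the computations in~\cite[Section 6.2]{Il}, the eigenvalues of $\hat W$ on $\Lambda^2_8$ are $(-5)_3,3_5$, and those of $\mathring W$ on $\Sy_-$ are $(-5)_2,1_{10}$, with multiplicities written as subscripts. The curvature term therefore has eigenvalues
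\[
3_3,\ 8_7,\ 11_5\quad\text{on }\Lambda^2,\qquad\qquad(-1)_2,\ 9_8,\ 11_{10}\quad\text{on }\Lambda^3.
\]
It is positive on $2$-forms, in agreement with $b_2=0$. On $3$-forms it has a negative eigenvalue, as Proposition~\ref{bochner} requires, since $b_3=2$.

\begin{thebibliography}{99}

\bibitem{AS} B. Alexandrov and U. Semmelmann, \emph{Deformations of nearly parallel $G_2$-structures}, Asian J. Math. 16 (2012); arXiv:1101.2143.

\bibitem{Be} M. Berger, \emph{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees}, Bull. Soc. Math. France 88 (1960), 57--71.

\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BK} J.-P. Bourguignon and H. Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 71--92.

\bibitem{Ch} S.-S. Chern, \emph{On a generalization of K\"ahler geometry}, in Algebraic Geometry and Topology, Princeton University Press, 1957, 103--121.

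\bibitem{DS} S. Dwivedi and R. Singhal, \emph{Deformation theory of nearly $G_2$ manifolds}, Comm. Anal. Geom. 31 (2023).

\bibitem{Fo} L. Foscolo, \emph{Deformation theory of nearly K\"ahler manifolds}, J. London Math. Soc. 95 (2017); arXiv:1601.04400.

\bibitem{Gr} A. Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976), 233--248.

\bibitem{Hi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986), 151--162.

\bibitem{Il} A. Iliashenko, \emph{Betti numbers of nearly $G_2$ and nearly K\"ahler $6$-manifolds with Weyl curvature bounds}, Geom. Dedicata (2024); arXiv:2303.18208.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

\bibitem{Po} W. A. Poor, \emph{A holonomy proof of the positive curvature operator theorem}, Proc. Amer. Math. Soc. 79 (1980), 454--456.

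\bibitem{SWW} U. Semmelmann, C. Wang and M. Y.-K. Wang, \emph{Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds}, arXiv:2011.11965.

\bibitem{SW} U. Semmelmann and G. Weingart, \emph{The Weitzenb\"ock machine}, Compos. Math. 146 (2010); arXiv:math/0702031.

\bibitem{Ve} M. Verbitsky, \emph{Hodge theory on nearly K\"ahler manifolds}, Geom. Topol. 15 (2011), 2111--2133.

\end{thebibliography}

\end{document}
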